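\documentclass[a4paper,12pt,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{indentfirst,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Sink}{\operatorname{Sink}}
\newcommand{\Ell}{\operatorname{Ell}}
\newcommand{\one}{\mathbf 1}

\title{Sinks of almost maximal growth for polynomial automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A polynomial automorphism can have infinitely many sinks. We show that, on the exponential scale, the sinks can be almost as numerous as all isolated complex periodic points together. For every $\varepsilon>0$ there is a polynomial automorphism of $\mathbb C^6$ for which both numbers grow exponentially with the period, and the first is at least the $(1-\varepsilon)$-th power of the second. The same construction gives volume preserving and symplectic polynomial automorphisms with exponentially many linearly stable cycles.
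\end{abstract}

\section{Introduction}

What one observes of a dynamical system, after a transient, are its stable motions. The simplest of these are the attracting periodic orbits, or sinks, and their number measures how many different regimes the system can sustain. For algebraic systems one may hope to control this number by the degree. In one complex variable this is a theorem of Fatou: a rational map of degree $d$ has at most $2d-2$ attracting cycles. In two variables there is no such bound. Newhouse \cite{N} found surface diffeomorphisms with infinitely many sinks, and the phenomenon also occurs for polynomial automorphisms of $\mathbb C^2$, see \cite{Bu}.

One should therefore count the sinks of a given period. For a polynomial automorphism $F$ of $\mathbb C^k$, let $\Per_n(F)$ be the number of isolated fixed points of $F^n$. Let $\Sink_n(F)$ be the number of cycles of exact period $n$ whose multipliers all have modulus less than one. For a H\'enon map of degree $d$, Bedford, Lyubich and Smillie \cite{BLS} proved that all but $o(d^n)$ of the $d^n$ fixed points of $F^n$ are saddles. Dinh and Sibony \cite{DS} extended this to regular automorphisms of $\mathbb C^k$. Recently de Th\'elin, Dinh and Kaufmann \cite{DDK} showed that the saddles of a H\'enon map equidistribute exponentially fast.

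In these settings sinks are exceptional, but the size of the exceptional set is left open. Can the sinks of a polynomial automorphism grow exponentially? If they can, is there at least an exponent $\theta<1$, depending only on the dimension, such that $\Sink_n\le \Per_n^{\theta}$ for large $n$ whenever $\Per_n$ grows exponentially? We answer both questions in dimension six and higher. Exponential growth occurs, and there is no such exponent.

\paragraph{\bf Theorem A.}
For every $\varepsilon>0$ and $k\ge 6$ there are a polynomial automorphism $F$ of $\mathbb C^k$, with real coefficients, and a number $\gamma>1$ such that
$$
\gamma^{(1-\varepsilon)n}\le \Sink_n(F)\le \Per_n(F)\le\gamma^n
$$
for all large $n$. The sinks which give the lower bound are real and lie in a fixed compact set.
\vskip .2cm

Volume preserving maps have no sinks, and their place is taken by elliptic cycles. We call a real cycle \emph{elliptic} if its multipliers are simple, non-real and of modulus one. Let $\Ell_n(F)$ be the number of elliptic cycles of exact period $n$.

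\paragraph{\bf Theorem B.}
For every $\varepsilon>0$ there are a reversible polynomial automorphism $F$ of $\mathbb C^6$, with real coefficients and Jacobian $1$, and a number $\gamma>1$ such that
$$
\gamma^{(1/2-\varepsilon)n}\le \Ell_n(F)\le \Per_n(F)\le\gamma^n
$$
for all large $n$. Moreover, there is a symplectic polynomial automorphism of $\mathbb R^{12}$ with exponentially many isolated, linearly stable cycles of period $n$.
\vskip .2cm

Both theorems come from one explicit family. Given integers $\ell,\nu\ge3$ and real numbers $A>0$, $0<\delta\le1$ and $c$, put
$$
P(u)=-Au^2\prod_{i=1}^{\ell}\Big(1-\frac ui\Big),\qquad a=6\nu+3,\quad j=12a,\quad b=50a,
$$
and
$$
\mathbf P\begin{pmatrix}u\\y\\z\end{pmatrix}=
\begin{pmatrix}
P(u)+c+z\\
\big(P'(u)+z^j\big)y+z^a\\
(1+\delta)z+z^b(y-z)
\end{pmatrix}.
$$
The map
\begin{equation}\label{F}
F:\mathbb C^3\times\mathbb C^3\to\mathbb C^3\times\mathbb C^3,\qquad F(X,X')=\big(\mathbf P(X)-\delta X',\,X\big),
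\end{equation}
is a polynomial automorphism with Jacobian $\delta^3$. For $\delta=1$ it is reversed by the involution $(X,X')\mapsto(X',X)$.

\paragraph{\bf Theorem C.}
For every $\ell\ge3$ there is $A_0$ such that, for all $A\ge A_0$ and $0<\delta\le1$, there is $c\in\mathbb R$ with the following property. Let $\nu\ge3$, let $n$ be large enough, and put $m=\lceil n/\nu\rceil$. Then the map \eqref{F} satisfies:
\begin{itemize}
\item[(i)] if $\delta<1$, it has at least $\ell^{\,n-2m-4}$ sinks of exact period $n$ in $[-\ell-1,\ell+1]^6$;
\item[(ii)] if $\delta=1$, it has at least $\ell^{\,n/2-m-2}$ elliptic cycles of exact period $n$ in the same cube;
\item[(iii)] $\Per_n(F)\le\big((\ell+2)(j+1)(b+1)\big)^n$.
\end{itemize}
\vskip .2cm

Algebraic maps with infinitely many sinks have been constructed by Gavosto \cite{Ga} on $\mathbb P^2$, by Buzzard \cite{Bu} on $\mathbb C^2$, by Biebler \cite{Bi} on $\mathbb C^3$, and by Benedicks, Martens and Palmisano \cite{BMP} in the real H\'enon family. These arguments create sinks one after another, by successive changes of the parameters, and give no exponential lower bound. For area preserving maps with infinitely many elliptic cycles see \cite{GS}. In the smooth and analytic categories the number of periodic points can grow arbitrarily fast, see \cite{Ka, As}, but this relies on perturbations which are not available in bounded degree. We know of no earlier polynomial automorphism with exponentially many sinks, or with exponentially many elliptic cycles. Our maps are not regular in the sense of \cite{DS}, and we do not decide the two questions for automorphisms in dimensions two to five.

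The idea of the proof is as follows. If $z$ is frozen, the first coordinate of \eqref{F} is a H\'enon map with parameter $c+z$. Exponentially many saddle-node bifurcations of period $n$ occur exponentially close to $z=0$, and each opens a very short window of stability. We do not try to make these windows overlap. Instead, $z$ becomes a slow variable which finds each of them. The variable $y$ solves the variational equation of the H\'enon orbit with respect to the parameter, so it blows up at a saddle-node. The term $z^b(y-z)$ lowers $z$ towards the saddle-node until the growth of $y$ stops it, and this happens inside the window. The feedback does not depend on the orbit, so it works in all the windows at once. Its degree does not depend on $\ell$, which gives the exponent $1-\varepsilon$. The term $z^jy$ separates two frequencies, and matters only when $\delta=1$.

Several ingredients are borrowed. Stability windows near a homoclinic tangency go back to Gavrilov and Shilnikov \cite{GaS}. We describe the H\'enon orbits by the anti-integrable method of Aubry and Abramovici \cite{AA}, and we detect their stability from the trace and the Jacobian of the return map, as in \cite{BMP, MPT}. Slow feedback which tunes a system to a bifurcation is known in biophysics and control, see \cite{CDJP, MS}, and was studied for the logistic map in \cite{MKWH}. Lemma \ref{hill} is a form of Hill's formula, see \cite{BT}. Apart from B\'ezout's inequality, everything we use is proved below.

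\section{Preliminaries}

This section contains the linear algebra of periodic recurrences and a description of the saddle-node bifurcations of the H\'enon family. Vectors carry the supremum norm, and matrices the induced norm. Throughout the section the constants in $O(\cdot)$ depend only on $\ell$, and $A$ is large in terms of $\ell$.

Let $n\ge3$. For a scalar or vector sequence $v$ indexed by $\mathbb Z/n\mathbb Z$ write
$$
(Lv)_k=v_{k+1}+\delta v_{k-1}.
$$
The constant sequence equal to $1$ is denoted by $\one$. A sequence of numbers or of matrices also denotes the corresponding multiplication operator.

\begin{lemma}\label{hill}
Let $D=(D_k)$ be an $n$-periodic sequence of $r\times r$ matrices, and let
$$
J_k=\begin{pmatrix}D_k&-\delta I\\ I&0\end{pmatrix},\qquad M=J_{n-1}\cdots J_0 .
$$
Then $\det(D-L)=(-1)^r\det(I-M)$.
\end{lemma}

\begin{proof}
Consider the operator $(\xi_k)\mapsto(\xi_{k+1}-J_k\xi_k)$ on periodic sequences $\xi_k=(V_k,V'_k)$. Eliminating $\xi_1,\dots,\xi_{n-1}$ shows that its determinant is $\pm\det(I-M)$. Eliminating $V'$ by means of the rows $V'_{k+1}-V_k$ shows that it is $\pm\det(D-L)$. The signs depend only on $n$ and $r$. For $D_k=tI$ and $t\to\infty$ we have $\det(D-L)\sim t^{nr}$ and $\det(I-M)\sim(-t^n)^r$. This determines the sign.
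\end{proof}

The polynomial $P/A$ does not depend on $A$. It has simple roots at $1,\dots,\ell$, and $P'(i)$ has the sign of $(-1)^{i-1}$. Fix $C_0=C_0(\ell)$ with $2A/C_0\le|P'(i)|\le C_0A/2$ for $1\le i\le\ell$. We call a real periodic sequence $g$ \emph{dominant} if $A/C_0\le|g_k|\le C_0A$ for all $k\neq0$. Separating the index $0$ from the others, we write
$$
H=g-L=\begin{pmatrix}g_0&-\beta^T\\-\alpha&H^\circ\end{pmatrix},
\qquad \alpha=(\delta,0,\dots,0,1)^T,\quad \beta=(1,0,\dots,0,\delta)^T,
$$
and we put
$$
W(g)=\det H^\circ,\qquad S(g)=g_0-\beta^T(H^\circ)^{-1}\alpha .
$$

\begin{lemma}\label{schur}
Let $g$ be dominant. Then:
\begin{itemize}
\item[(a)] $(H^\circ)^{-1}$ has norm $O(1/A)$, both for the supremum norm and for the $\ell^1$ norm;
\item[(b)] $W(g)$ has the sign of $g_1\cdots g_{n-1}$, and $1\le|W(g)|\le A^{2n}$;
\item[(c)] $\det H=W(g)S(g)$, and $\|H^{-1}\|=O(1/|S(g)|)$ if $0<|S(g)|\le1$;
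\item[(d)] if $\|\eta\|\le1/n$, then
$$
W(g+\eta)=W(g)\big(1+O(n\|\eta\|)\big),\qquad S(g+\eta)=S(g)+\eta_0+O(\|\eta\|/A^2).
$$
\end{itemize}
\end{lemma}

\begin{proof}
The off-diagonal part of $H^\circ$ has norm at most $2$ in both norms, so a Neumann series gives (a). The leading principal minors of $H^\circ$ satisfy $W_k=g_kW_{k-1}-\delta W_{k-2}$, with $W_0=1$ and $W_{-1}=0$. By induction $|W_k/W_{k-1}-g_k|\le1$, which gives (b). Part (c) follows from the block formulas for the determinant and the inverse. For (d), let $\eta^\circ$ be the restriction of $\eta$ to the indices $k\ne0$. Then $W(g+\eta)/W(g)=\det(I+(H^\circ)^{-1}\eta^\circ)$, and the eigenvalues of $(H^\circ)^{-1}\eta^\circ$ are $O(\|\eta\|)$. The estimate for $S$ follows from (a) and the resolvent identity.
\end{proof}

We turn to the H\'enon family $(u,v)\mapsto(P(u)+p-\delta v,\,u)$ with parameter $p$. Its orbits are the solutions of
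\begin{equation}\label{henon}
u_{k+1}+\delta u_{k-1}=P(u_k)+p.
\end{equation}
A \emph{word} is a sequence $s=(s_1,\dots,s_{n-1})$ with letters in $\{1,\dots,\ell\}$. We look for $n$-periodic solutions with $u_0$ near $0$ and $u_k$ near $s_k$.

First let $x,p\in\mathbb C$, with $|x|<1$ and $|p|<4\ell$. Put $u_0=u_n=x$ and impose \eqref{henon} only for $1\le k\le n-1$. Let $h_i$ be the local inverse of $P/A$ with $h_i(0)=i$. We solve
$$
u_k=h_{s_k}\Big(\frac{u_{k+1}+\delta u_{k-1}-p}{A}\Big),\qquad 1\le k\le n-1 .
$$
The right-hand side is a contraction of the polydisc $\{|u_k-s_k|\le1/4\}$. Its fixed point $u_k(x,p)$ is holomorphic in $(x,p)$, is real for real $(x,p)$, and satisfies $u_k=s_k+O(1/A)$. By Cauchy's estimates,
\begin{equation}\label{cauchy}
\text{the first and second partial derivatives of $u_1,\dots,u_{n-1}$ are } O(1/A)
\end{equation}
for $|x|\le1/2$ and $0\le p\le3\ell$. For such real $(x,p)$ the sequence $g=P'(u)$ is dominant, and differentiating \eqref{henon} gives
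\begin{equation}\label{dxu}
\partial_x(u_1,\dots,u_{n-1})^T=(H^\circ)^{-1}\alpha .
\end{equation}
The remaining equation, at $k=0$, reads
\begin{equation}\label{closing}
p=\Psi_s(x,p)-P(x),\qquad\text{where }\ \Psi_s=u_1+\delta u_{n-1}.
\end{equation}

\begin{lemma}\label{fold}
For $x\in I=[-A^{-1/2},A^{-1/2}]$, equation \eqref{closing} has a unique solution $p=p_s(x)$ in $[0,3\ell]$. The function $p_s$ is analytic, $A\le p_s''\le3A$, and $p_s$ attains its minimum $\pi_s$ at a point $x_s=O(A^{-2})$. Let $u(x)$ be the resulting $n$-periodic solution of \eqref{henon}, let $\varphi=du/dx$, and let $H=P'(u)-L$. Then
\begin{equation}\label{Hphi}
H\varphi=-p_s'\,\one,\qquad S(P'(u))=-p_s'\,\big(1+O(1/A)\big).
\end{equation}
Moreover $\|\varphi\|=1$, and the sum $\Lambda(x)=\sum_{k=0}^{n-1}\varphi_k$ satisfies
\begin{equation}\label{Lambda}
\Lambda=1+O(1/A)+O(n|p_s'|/A),\qquad \Lambda'=O(n).
\end{equation}
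\end{lemma}

\begin{proof}
On $I$ we have
$$
0\le-P\le2,\qquad P'=O(A^{1/2}),\qquad -P''=2A+O(A^{1/2}).
$$
Also $\Psi_s=s_1+\delta s_{n-1}+O(1/A)$. Since $-P\le 1+O(A^{-1/2})$ on $I$ and $\ell\ge3$, the right-hand side of \eqref{closing} maps $[0,3\ell]$ into itself. It is a contraction by \eqref{cauchy}. This gives $p_s$. Dropping the index $s$, differentiation gives
\begin{align*}
(1-\Psi_p)\,p'&=\Psi_x-P',\\
(1-\Psi_p)\,p''&=\Psi_{xx}+2\Psi_{xp}\,p'+\Psi_{pp}\,p'^2-P''.
\end{align*}
Hence $p'=O(A^{1/2})$, $p'(0)=O(1/A)$ and $A\le p''\le3A$. The claim on the minimum follows.

The first identity in \eqref{Hphi} is the derivative of \eqref{henon}. By \eqref{dxu} we have $\Psi_x=\beta^T(H^\circ)^{-1}\alpha$. Thus $S=P'(x)-\Psi_x=-(1-\Psi_p)p'$, which is the second identity.

Finally $\varphi_0=1$, and $\varphi_k=\partial_xu_k+p'\partial_pu_k=O(A^{-1/2})$ for $k\ne0$. By \eqref{dxu} and Lemma \ref{schur}(a), $\sum_{k\ne0}|\partial_xu_k|=O(1/A)$. This gives the estimate for $\Lambda$. One more differentiation gives $\varphi_k'=O(1)$.
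\end{proof}

Thus every word produces a saddle-node at the parameter $\pi_s$. We will use words whose saddle-nodes accumulate, from one side and exponentially fast, at a single parameter.

\begin{definition}
Let $m=\lceil n/\nu\rceil$. A word of length $n-1$ is \emph{admissible} if it has the form
$$
s=(\underbrace{1,\dots,1}_{m},\,2,\,*,\dots,*,\,2,\,\underbrace{1,\dots,1}_{m})
$$
and an even number of its letters are even.
\end{definition}

By Lemma \ref{schur}(b), the parity condition means that $W(P'(u))>0$.

\begin{lemma}\label{c}
There is $c=c(\ell,A,\delta)\in\mathbb R$ such that every admissible word satisfies
$$
\tfrac14A^{-2m}\le\pi_s-c\le4\ell A^{-m/2}.
$$
\end{lemma}

\begin{proof}
For the moment let $m\ge1$ be arbitrary. Let $s$ and $\hat s$ be words of lengths $n-1$ and $\hat n-1$, both larger than $m$, which begin and end with $m$ ones. Let $u$ and $\hat u$ be the corresponding solutions at the same real $(x,p)$, and put
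$$
e_k=u_k-\hat u_k,\qquad f_k=u_{n-k}-\hat u_{\hat n-k}.
$$
Then $e_0=f_0=0$. For $1\le k\le m$, the mean value theorem gives
$$
e_{k+1}+\delta e_{k-1}=g_ke_k,\qquad \delta f_{k+1}+f_{k-1}=\tilde g_kf_k ,
$$
with $g_k,\tilde g_k\in[A/C_0,C_0A]$. If $e_1\neq0$, induction gives $A^{1/2}\le e_{k+1}/e_k\le A^2$. If $f_1\ne0$, it gives $f_{k+1}/f_k\ge A^{1/2}$. In all cases, therefore,
$$
\Psi_s-\Psi_{\hat s}=e_1+\delta f_1=\kappa\, e_{m+1}+\kappa' f_{m+1},
$$
with $A^{-2m}\le\kappa\le A^{-m/2}$ and $0<\kappa'\le A^{-m/2}$. Also $|e_{m+1}|,|f_{m+1}|\le\ell$. By \eqref{cauchy} and \eqref{closing}, the difference $p_s(x)-p_{\hat s}(x)$ equals $(\Psi_s-\Psi_{\hat s})(x,p_s(x))$ times a factor in $[1/2,2]$. Taking minima over $I$ we obtain
\begin{equation}\label{close}
|\pi_s-\pi_{\hat s}|\le4\ell A^{-m/2}.
\end{equation}
In particular, the numbers $\pi_{(1,\dots,1)}$ form a Cauchy sequence as the length tends to infinity. Let $c$ be its limit.

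Now let $s$ be admissible, let $m=\lceil n/\nu\rceil$, and let $\hat s=(1,\dots,1)$. Then $e_{m+1},f_{m+1}\ge1/2$. Hence $p_s-p_{\hat s}\ge\frac14A^{-2m}$ on $I$, and so $\pi_s-\pi_{\hat s}\ge\frac14A^{-2m}$. Letting $\hat n\to\infty$ here and in \eqref{close} proves the lemma.
\end{proof}

\section{Proof of the Main Results}

Fix $\ell$, a large $A$, $\delta$ and $\nu$, and let $c$ be given by Lemma \ref{c}. The point $(X_0,X_{-1})$ is fixed by $F^n$ exactly when it generates an $n$-periodic sequence $X_k=(u_k,y_k,z_k)$ which solves $E(X)=0$, where $E(X)=\mathbf P(X)-LX$. Explicitly,
\begin{align*}
E_1&=P(u)+c+z-Lu,\\
E_2&=\big(P'(u)+z^j\big)y+z^a-Ly,\\
E_3&=(1+\delta)z+z^b(y-z)-Lz ,
\end{align*}
where products of sequences are taken term by term. Our goal is the following statement.

\begin{proposition}\label{main}
For $n$ large enough and for every admissible word $s$, the equation $E(X)=0$ has a real solution with
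$$
|u_0|<\tfrac12,\qquad |u_k-s_k|<\tfrac12\ \ (k\ne0),\qquad \|y\|,\|z\|\le1 .
$$
If $\delta<1$, the corresponding cycle of $F$ is a sink. If $\delta=1$ and $s$ is a palindrome, it is elliptic.
\end{proposition}

We first solve the equations with $z$ constant, then correct this solution, and finally locate the multipliers.

Fix an admissible word $s$, write $p=p_s$, and put
$$
\rho=\pi_s-c>0 .
$$
By Lemma \ref{c} we have $\rho\le A^{-n/(3\nu)}$ for large $n$. Hence
\begin{equation}\label{rho}
A^{2n}\le\rho^{\,3-a},\qquad\text{and}\qquad n^C\rho\to0\ \text{ for every fixed } C.
\end{equation}
From now on $n$ is large. The constants in $O(\cdot)$ may depend on $\ell,A,\delta,\nu$, but not on $n$ or $s$. Terms written with an explicit negative power of $A$ keep the meaning they had in Section 2. All $o(1)$ terms are uniform in $s$.

For $x\in I$ with $x>x_s$, the number $z=p(x)-c$ is an increasing function of $x$, and we use it as a parameter. Define
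$$
y=\frac{z^a}{p'(x)}\,\varphi(x),\qquad G(z)=\sum_{k=0}^{n-1}(y_k-z)=\frac{z^a\Lambda(x)}{p'(x)}-nz .
$$
By \eqref{Hphi}, the sequences $u=u(x)$ and $y$ solve
\begin{equation}\label{frozen}
P(u)+c+z-Lu=0,\qquad P'(u)y+z^a-Ly=0 .
\end{equation}
Up to the factor $z^b$, the function $G$ is the total drift of $z$ during one period.

\begin{lemma}\label{balance}
There is $\bar x>x_s$ such that, with $\bar z=p(\bar x)-c$, $\sigma=p'(\bar x)$, and $\bar y$ the value of $y$ at $\bar x$,
$$
G(\bar z)=0,\qquad G'(\bar z)\le-1,\qquad \bar z=\rho(1+o(1)),
$$
$$
\rho^a\le\sigma\le\rho^{a-1},\qquad \|\bar y\|\le2n\bar z .
$$
\end{lemma}

\begin{proof}
On the interval $[x_s,x_s+\rho^{a-1}]$, Lemma \ref{fold} gives $z=\rho(1+o(1))$ and $1/2\le\Lambda\le2$. The equation $G=0$ is equivalent to
$$
n\,p'(x)=z^{a-1}\Lambda(x).
$$
At $x_s$ the left side vanishes and the right side is positive. At the other endpoint the left side is at least $nA\rho^{a-1}$, while the right side is at most $3\rho^{a-1}$. So there is a solution $\bar x$. At this point
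$$
\sigma=\frac{\bar z^{a-1}\Lambda}{n},\qquad \bar y=\frac{n\bar z}{\Lambda}\,\varphi ,
$$
which gives the bounds on $\sigma$ and $\bar y$. Since $dx/dz=1/p'$,
$$
G'(\bar z)=(a-1)n+\frac{n\bar z}{\sigma}\Big(\frac{\Lambda'}{\Lambda}-\frac{p''}{\sigma}\Big).
$$
Here $\Lambda'/\Lambda=O(n)$ and $p''\ge A$. Therefore $G'(\bar z)\le(a-1)n-n\bar zA/(2\sigma^2)\le-1$.
\end{proof}

Put $\bar u=u(\bar x)$, $\bar X=(\bar u,\bar y,\bar z\one)$, $\bar g=P'(\bar u)$ and $H=\bar g-L$. By \eqref{Hphi}, \eqref{rho}, Lemma \ref{schur} and admissibility,
\begin{equation}\label{bars}
S(\bar g)=-\sigma\big(1+O(1/A)\big),\qquad 1\le W(\bar g)\le\rho^{3-a},\qquad \|H^{-1}\|=O(\rho^{-a}).
\end{equation}

\begin{lemma}\label{orbit}
The equation $E(X)=0$ has a real solution with $\|X-\bar X\|\le\rho^{6a}$. If $M$ is the derivative of $F^n$ at the corresponding periodic point, then
$$
\det(I-M)>0 .
$$
If $\delta=1$ and $s$ is a palindrome, then $X_{-k}=X_k$ for all $k$.
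\end{lemma}

\begin{proof}
The linear part of $E_3$ sums to zero over a period. Let $\tilde E$ be obtained from $E$ by replacing the single component $E_{3,0}$ with
$$
\tilde E_{3,0}=\bar z^{-b}\sum_kE_{3,k}=\sum_k\Big(\frac{z_k}{\bar z}\Big)^b(y_k-z_k).
$$
Then $E$ and $\tilde E$ have the same zeros, and $\det DE=\bar z^{\,b}\det D\tilde E$. Let $\tilde E^0$ be obtained from $\tilde E$ by deleting the term $z^jy$ from $E_2$, and the term $z_k^b(y_k-z_k)$ from $E_{3,k}$ for $k\ne0$. By \eqref{frozen} and Lemma \ref{balance}, $\tilde E^0(\bar X)=0$.

We claim that $B=D\tilde E^0(\bar X)$ satisfies
\begin{equation}\label{B}
\det B<0,\qquad\|B^{-1}\|\le\rho^{-5a}.
\end{equation}
Write a tangent vector as $(U,Y,Z)$, and decompose $Z=\zeta\one+Z^\circ$ with $Z^\circ_0=0$. This change of variables has determinant $1$. Since $\sum_k(\bar y_k-\bar z)=0$, the system $B(U,Y,Z)=R$ takes the form
\begin{align}
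(1+\delta)Z^\circ_k-Z^\circ_{k+1}-\delta Z^\circ_{k-1}&=R_{3,k}\qquad(k\ne0),\label{r1}\\
HU+\zeta\one+Z^\circ&=R_1,\label{r2}\\
HY+P''(\bar u)\,\bar y\,U+a\bar z^{a-1}(\zeta\one+Z^\circ)&=R_2,\label{r3}\\
\sum_k\big(Y_k-\zeta-Z^\circ_k\big)+\frac b{\bar z}\sum_k(\bar y_k-\bar z)Z^\circ_k&=R_{3,0}.\label{r4}
\end{align}
Let $\|R\|\le1$. The tridiagonal system \eqref{r1} has determinant $1+\delta+\dots+\delta^{n-1}$. The differences $w_k=Z^\circ_{k+1}-Z^\circ_k$, $0\le k\le n-1$, satisfy $w_k=\delta w_{k-1}-R_{3,k}$ for $k\ne0$, and they sum to zero. Hence $|w_0|\le n^2$ and $\|Z^\circ\|\le2n^3$.

Let $\dot u$ and $\dot y$ be the derivatives with respect to $z$, at $\bar z$, of the solutions of \eqref{frozen}. They solve \eqref{r2} and \eqref{r3} with $\zeta=1$, $Z^\circ=0$ and $R=0$. By \eqref{bars}, $\dot u=O(\rho^{-a})$ and $\dot y=O(\rho^{-2a})$. The general solution of these two equations is
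$$
U=U^\circ+\zeta\dot u,\qquad Y=Y^\circ+\zeta\dot y,
$$
where $U^\circ=O(n^3\rho^{-a})$ and $Y^\circ=O(n^3\rho^{-2a})$ do not depend on $\zeta$. After substitution, the coefficient of $\zeta$ in \eqref{r4} is
$$
\sum_k(\dot y_k-1)=G'(\bar z)\le-1 .
$$
Thus $\zeta=O(n^4\rho^{-2a})$, and the whole solution is $O(n^4\rho^{-4a})$. The same elimination shows that
$$
\det B=(1+\delta+\dots+\delta^{n-1})\,(\det H)^2\,G'(\bar z)<0 .
$$
This proves \eqref{B}.

Let $\mathcal B$ be the closed real ball of radius $\rho^{6a}$ about $\bar X$. On $\mathcal B$ we have $z_k/\bar z=1+o(1)$ and $\|y\|=O(n\rho)$. Hence, on $\mathcal B$,
$$
\|D^2\tilde E^0\|\le\rho^{-3},\qquad \|\tilde E-\tilde E^0\|_{C^1}\le\rho^{\,j-2}.
$$
Recalling that $j=12a$, we obtain on $\mathcal B$
$$
\|I-B^{-1}D\tilde E\|\le\rho^{-5a}\big(\rho^{6a-3}+\rho^{12a-2}\big)\le\tfrac12 ,
$$
and also $\|B^{-1}\tilde E(\bar X)\|\le\rho^{7a-2}\le\frac12\rho^{6a}$. So $X\mapsto X-B^{-1}\tilde E(X)$ is a contraction of $\mathcal B$, and $E$ has a unique zero $X$ in $\mathcal B$. The first of these estimates also shows that $\det D\tilde E(X)$ has the sign of $\det B$. Hence $\det DE(X)<0$. Now $DE(X)=D-L$ with $D_k=D\mathbf P(X_k)$, and Lemma \ref{hill} with $r=3$ gives $\det(I-M)>0$.

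Finally, let $\delta=1$ and let $s$ be a palindrome. The reflection $k\mapsto-k$ commutes with $E$. It also commutes with the contraction which defines $u(x,p)$, so it fixes $u(x)$, $\varphi(x)$ and $\bar X$. By uniqueness it fixes $X$.
\end{proof}

Next we compare the characteristic polynomial $\chi(\lambda)=\det(\lambda I-M)$ with a product of three quadratic polynomials. For $t\in\mathbb R$ put
$$
\chi_t(\lambda)=(\lambda-1)(\lambda-\delta^n)+t\lambda .
$$
This is the characteristic polynomial of a $2\times2$ matrix with Jacobian $\delta^n$ and trace $1+\delta^n-t$.

\begin{lemma}\label{char}
There are real numbers $t_1,t_2$ with
$$
\tfrac12\rho^a\le t_2<t_1\le2\rho^2,\qquad t_1-t_2\ge\tfrac14\rho^{\,j},
$$
such that all coefficients of $\chi-\chi_0\chi_{t_1}\chi_{t_2}$ have modulus at most $\rho^{44a}$.
\end{lemma}

\begin{proof}
We have $M=J_{n-1}\cdots J_0$ as in Lemma \ref{hill}, where, with all entries evaluated at $X_k$,
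$$
D_k=\begin{pmatrix}
P'(u)&0&1\\
P''(u)y&P'(u)+z^j&jz^{j-1}y+az^{a-1}\\
0&z^b&1+\delta+bz^{b-1}(y-z)-z^b
\end{pmatrix}.
$$
Replace the last row of each $D_k$ by $(0,0,1+\delta)$, and let $M^0$ be the resulting product. This changes each $J_k$ by at most $\rho^{b-2}$, and all the factors have norm at most $A^2$. Therefore
$$
\|M\|,\|M^0\|\le A^{2n},\qquad\|M-M^0\|\le n\rho^{b-2}A^{2n}.
$$
The coefficients of a characteristic polynomial are sums of minors of order at most six. By \eqref{rho}, those of $M$ and $M^0$ differ by $O(n\rho^{b-2}A^{12n})$, which is at most $\rho^{b-6a}=\rho^{44a}$.

In the order $z,u,y$, the matrix $M^0$ is block triangular. Its diagonal blocks are the monodromy matrices of the scalar recurrences with coefficients $1+\delta$, $g$ and $g+\eta$, where $g=P'(u)$ and $\eta=z^j$. Each block has Jacobian $\delta^n$, and the first has eigenvalues $1$ and $\delta^n$. By Lemma \ref{hill} with $r=1$ and Lemma \ref{schur}(c), the characteristic polynomials of the blocks are $\chi_0$, $\chi_{t_1}$ and $\chi_{t_2}$, where
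$$
t_1=-W(g)S(g),\qquad t_2=-W(g+\eta)S(g+\eta).
$$
Both $g$ and $g+\eta$ are within $O(\rho^{6a})$ of $\bar g$. By Lemma \ref{schur}(d) and \eqref{bars},
$$
t_i=W(\bar g)\,\sigma\,\big(1+O(1/A)+o(1)\big),\qquad i=1,2 .
$$
Since $\rho^a\le\sigma\le\rho^{a-1}$ and $1\le W(\bar g)\le\rho^{3-a}$, both numbers lie in $[\frac12\rho^a,2\rho^2]$.

Finally $\eta_k=\rho^j(1+o(1))$ for all $k$. Applying Lemma \ref{schur}(d) at $g$, we get
\begin{align*}
t_1-t_2&=W(g+\eta)\big(S(g+\eta)-S(g)\big)+\big(W(g+\eta)-W(g)\big)S(g)\\
&=W(\bar g)\,\rho^j\,\big(1+O(1/A^2)+o(1)+O(n\sigma)\big)\ \ge\ \tfrac14\rho^j .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
The solution given by Lemma \ref{orbit} satisfies the stated bounds, and $\chi(1)>0$. It remains to locate the roots of $\chi$.

Suppose that $\delta<1$, so that $\delta^n\to0$. For $t=t_1,t_2$ we have
$$
\chi_t(0)>0,\qquad\chi_t(1/2)<0,\qquad\chi_t(1-t/2)>0 .
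$$
Hence the product $\chi_0\chi_{t_1}\chi_{t_2}$ has the root $1$, and its five other roots lie in $(0,1-\rho^a/4)$. On each of the circles $|\lambda|=1-\rho^{2a}$ and $|\lambda-1|=\rho^{2a}$, this product has modulus at least $\rho^{12a}$. By Lemma \ref{char} and Rouch\'e's theorem, $\chi$ has five roots $\lambda_1,\dots,\lambda_5$ in the disc $|\lambda|<1-\rho^{2a}$, and one root $\lambda_6$ in the disc $|\lambda-1|<\rho^{2a}$. Since $\chi$ is real, $\lambda_6$ is real and $\prod_{i\le5}(1-\lambda_i)>0$. The inequality $\chi(1)>0$ then forces $\lambda_6<1$. The cycle is a sink.

Suppose now that $\delta=1$ and that $s$ is a palindrome. Since $X_{-k}=X_k$, the cycle is invariant under the reversing involution. Hence $M$ is conjugate to $M^{-1}$. As $\det M=1$, the polynomial $\chi$ is reciprocal, and we can write
$$
\chi(\lambda)=-\lambda^3Q(\mu),\qquad\mu=2-\lambda-\lambda^{-1},
$$
with $Q$ a real monic cubic. Also $\chi_t(\lambda)=\lambda(t-\mu)$. By Lemma \ref{char}, the coefficients of
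$$
Q(\mu)-\mu(\mu-t_1)(\mu-t_2)
$$
are $O(\rho^{44a})$. The circles of radius $\rho^{j+1}$ about $0$, $t_1$ and $t_2$ bound disjoint discs, and on these circles
$$
|\mu(\mu-t_1)(\mu-t_2)|\ge\rho^{3j+3}=\rho^{36a+3}.
$$
By Rouch\'e's theorem, $Q$ has exactly one root in each disc. These roots $\mu_0,\mu_1,\mu_2$ are real, distinct and smaller than $4$, and $\mu_1,\mu_2>0$. Since
$$
\mu_0\mu_1\mu_2=-Q(0)=\chi(1)>0,
$$
also $\mu_0>0$. Each $\mu_i\in(0,4)$ corresponds to two non-real multipliers of modulus one. The six multipliers are distinct, so the cycle is elliptic.
\end{proof}

\begin{proof}[Proof of Theorem C]
On a cycle given by Proposition \ref{main}, the inequality $|u_k|<1/2$ holds only for $k\equiv0\pmod n$. So the cycle has exact period $n$, and it determines the word $s$.

An admissible word has $n-2m-3$ free letters. All but one of them can be chosen arbitrarily, and the last one can be taken to be $1$ or $2$ so as to satisfy the parity condition. This proves (i).

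To get an admissible palindrome, choose the letters $s_k$ with $m+2\le k\le\lfloor(n-1)/2\rfloor$ arbitrarily, and let the middle letter be $1$ if there is one. The parity condition then holds automatically. At least $n/2-m-2$ letters were free, which proves (ii).

For (iii) we use B\'ezout's inequality: a system of $r$ polynomial equations in $\mathbb C^r$ has at most as many isolated solutions as the product of its degrees, see \cite[Example 12.3.1]{Fu}. In particular $E=0$ has finitely many isolated solutions in $\mathbb C^{3n}$, and their number is $\Per_n(F)$. Choose $\omega\in\mathbb C$ different from all their coordinates. Put $d=\ell+2=\deg P$, and substitute
$$
y_k=\omega+Y_k^d,\qquad z_k=\omega+Z_k^d .
$$
Every isolated solution has $d^{2n}$ preimages, all of them isolated. In the variables $(u,Y,Z)$, the components of $E_1$, $E_2$ and $E_3$ have degrees at most $d$, $(j+1)d$ and $(b+1)d$. Hence
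$$
d^{2n}\Per_n(F)\le\big(d^3(j+1)(b+1)\big)^n ,
$$
which is (iii).
\end{proof}

\begin{proof}[Proof of Theorems A and B]
We may assume that $\varepsilon<1/2$. Choose $\nu>4/\varepsilon$. This fixes $a$, $j$ and $b$. Then choose $\ell$ so large that $\gamma=(\ell+2)(j+1)(b+1)$ satisfies
$$
\Big(1-\frac2\nu\Big)\log\ell>(1-\varepsilon)\log\gamma .
$$
Since $m/n\to1/\nu$, Theorem C with $\delta=1/2$ gives Theorem A for $k=6$. For $k>6$, take the product with the map $w\mapsto w/2$ of $\mathbb C^{k-6}$. This changes neither $\Sink_n$ nor $\Per_n$.

Theorem C with $\delta=1$ gives the first statement of Theorem B. For the second, consider the cotangent lift
$$
(\xi,\eta)\longmapsto\big(F(\xi),\,(DF(\xi)^T)^{-1}\eta\big),\qquad(\xi,\eta)\in\mathbb R^6\times\mathbb R^6 .
$$
It is symplectic, and it is a polynomial automorphism because $\det DF=1$. Every elliptic cycle of $F$ lifts to a cycle in the zero section, with monodromy $M\oplus(M^T)^{-1}$. This matrix is diagonalizable over $\mathbb C$, its eigenvalues have modulus one, and none of them equals $1$. So the lifted cycle is isolated and linearly stable.
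\end{proof}

\begin{thebibliography}{99}

\bibitem{As} M. Asaoka, \emph{Abundance of fast growth of the number of periodic points in 2-dimensional area-preserving dynamics}, Comm. Math. Phys. 356 (2017), 1--17.

\bibitem{AA} S. Aubry and G. Abramovici, \emph{Chaotic trajectories in the standard map. The concept of anti-integrability}, Phys. D 43 (1990), 199--219.

\bibitem{BLS} E. Bedford, M. Lyubich and J. Smillie, \emph{Distribution of periodic points of polynomial diffeomorphisms of $\mathbb C^2$}, Invent. Math. 114 (1993), 277--288.

\bibitem{BMP} M. Benedicks, M. Martens and L. Palmisano, \emph{Newhouse laminations}, arXiv:1811.00617.

\bibitem{Bi} S. Biebler, \emph{Persistent homoclinic tangencies and infinitely many sinks for residual sets of automorphisms of low degree in $\mathbb C^3$}, arXiv:1611.02011.

\bibitem{BT} S. Bolotin and D. Treschev, \emph{Hill's formula}, Russian Math. Surveys 65 (2010), 191--257.

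\bibitem{Bu} G. Buzzard, \emph{Infinitely many periodic attractors for holomorphic maps of $2$ variables}, Ann. of Math. (2) 145 (1997), 389--417.

\bibitem{CDJP} S. Camalet, T. Duke, F. J\"ulicher and J. Prost, \emph{Auditory sensitivity provided by self-tuned critical oscillations of hair cells}, Proc. Natl. Acad. Sci. USA 97 (2000), 3183--3188.

\bibitem{DDK} H. de Th\'elin, T.-C. Dinh and L. Kaufmann, \emph{Quantitative dynamics of complex H\'enon maps}, arXiv:2609.36105.

\bibitem{DS} T.-C. Dinh and N. Sibony, \emph{Equidistribution of saddle periodic points for H\'enon-type automorphisms of $\mathbb C^k$}, Math. Ann. 366 (2016), 1207--1251.

\bibitem{Fu} W. Fulton, \emph{Intersection Theory}, second edition, Springer, Berlin, 1998.

\bibitem{Ga} E. Gavosto, \emph{Attracting basins in $\mathbf P^2$}, J. Geom. Anal. 8 (1998), 433--440.

\bibitem{GaS} N. Gavrilov and L. Shilnikov, \emph{On three-dimensional dynamical systems close to systems with a structurally unstable homoclinic curve I}, Math. USSR-Sb. 17 (1972), 467--485.

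\bibitem{GS} S. Gonchenko and L. Shilnikov, \emph{On two-dimensional area-preserving diffeomorphisms with infinitely many elliptic islands}, J. Stat. Phys. 101 (2000), 321--356.

\bibitem{Ka} V. Kaloshin, \emph{Generic diffeomorphisms with superexponential growth of number of periodic orbits}, Comm. Math. Phys. 211 (2000), 253--271.

\bibitem{MPT} M. Martens, L. Palmisano and Z. Tao, \emph{Newhouse laminations of polynomials on $\mathbb C^2$}, arXiv preprint, 2020.

\bibitem{MKWH} P. Melby, J. Kaidel, N. Weber and A. H\"ubler, \emph{Adaptation to the edge of chaos in the self-adjusting logistic map}, Phys. Rev. Lett. 84 (2000), 5991--5993.

\bibitem{MS} L. Moreau and E. Sontag, \emph{Balancing at the border of instability}, Phys. Rev. E 68 (2003), 020901.

\bibitem{N} S. Newhouse, \emph{Diffeomorphisms with infinitely many sinks}, Topology 13 (1974), 9--18.

\end{thebibliography}

\end{document}
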